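\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remarque}[thm]{Remark}

\newcommand{\gga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bEm}{\mathbb{E}_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\FCb}{\mathcal{F}\cC_b^1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dive}{\operatorname{div}}

\begin{document}
\title{\Large Convexity at every volume for the prescribed curvature problem in Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

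\begin{abstract}
\noindent We prove that in an infinite dimensional Wiener space every minimizer of the Gaussian perimeter plus a convex potential energy is convex, whatever its prescribed volume. The same holds inside a convex container and for a class of anisotropic perimeters. The main tool is a projection onto convex functions which preserves the volume, lowers all convex potential energies at once, and decreases Bobkov's functional, with a gain that does not depend on the dimension.
\end{abstract}

\section{Introduction}

\noindent This paper is concerned with the shape of a drop of given volume in a convex potential, when the ambient space is a Wiener space. Whether such a drop must be convex is, in the Euclidean space, a question attributed to Almgren. The version in which the potential is replaced by a convex container goes back to Stredulinsky and Ziemer \cite{SZ}. Positive answers have been given in the plane \cite{McC,DG}, for small volumes \cite{FM} and for large volumes \cite{ACC,CaCha,BDG}. We refer to \cite{BDG} for a recent account.

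\noindent In a Wiener space $(X,\gga)$ the problem reads
\begin{equation}\label{princprob}
\min\left\{P_\gga(E)+\int_E g\,d\gga\;:\;E\subseteq C,\ \gga(E)=v\right\},
\end{equation}
where $P_\gga$ is the Gaussian perimeter, $g$ is a convex function and $C$ is a convex set, possibly the whole space. For $g=0$, Caselles, Miranda and Novaga \cite{CMN} proved that the solution is convex when $v$ is above a threshold. For $C=X$, Chambolle, Goldman and Novaga obtained the following.\footnote{The sign of the potential in \eqref{princprob} is the one used in the proof of \cite[Theorem 5.6]{CGN}. Results of \cite{CGN} are numbered as in the arXiv version.}

\begin{thm}\emph{\cite{CGN}}\label{CGNintro}
Let $g\in L^2_\gga(X)$ be convex, let $u$ minimize $\int_X|D_\gga u|_H+\frac12\int_X(u-g)^2d\gga$, and set $\overline v=\gga(\{u\le\operatorname{ess\,inf}u\})$. If $C=X$ and $\overline v<v<1$, then \eqref{princprob} has exactly one solution, and it is convex.
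\end{thm}

\noindent In both works the solutions are found as level sets of the minimizer of a convex functional. This is possible only above the threshold, which can be a severe restriction: one has $\overline v=1$ for every $1$-Lipschitz potential (Remark \ref{remlip}). We know of no published convexity result below the threshold.

\noindent We remove the restriction on the volume. Our main result, Theorem \ref{main}, says that \emph{if $X$ is infinite dimensional, then for every $v$ every solution of \eqref{princprob} is convex, and the infimum does not change if only convex sets compete.} It also covers anisotropic perimeters whose integrand is a compact, possibly nonsmooth, perturbation of the Cameron--Martin norm. If $g$ and $C$ do not depend on one of the Gaussian coordinates, then solutions of \eqref{princprob} exist for every $v$ and are all convex, in finite as well as in infinite dimension (Corollary \ref{corexist}). The finite dimensional problem without such a free coordinate is not settled here.

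\noindent Behind these results there is an isoperimetric inequality which involves no particular potential (Theorem \ref{thmiso}). \emph{For every set $E\subseteq X$ of finite perimeter there is a convex set $K\subseteq X\times\R$ of the same measure such that}
\begin{equation}\label{isointro}
P_\gga(K)\le P_\gga(E)\qquad\textit{and}\qquad\int_K g\,d\gga\le\int_E g\,d\gga\quad\textit{for all convex }g\in L^1_\gga(X),
\end{equation}
\emph{and the first inequality is strict unless $E$ is convex.}

\noindent The set $K$ is built as follows. We approximate $E\times\R$ by the epigraph of a function $w$ of finitely many variables, and we project $w$ onto the cone of convex functions, with respect to a Bregman distance adapted to the Gaussian isoperimetric profile. The optimality conditions give the second inequality in \eqref{isointro}. The difference of the perimeters then splits into two terms. The first has a sign thanks to the convexity theorem of \cite{CGN}. For the second we project onto polyhedral functions instead, and prove an isoperimetric inequality on each of the cells where the projection is affine. In infinite dimension the extra variable can finally be replaced by a remote coordinate of $X$.

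\noindent Several ideas are borrowed from elsewhere. The perimeter of an epigraph is Bobkov's functional \cite{Bob}, and Goldman and Novaga \cite{GN} used remote coordinates to show that it is the weak relaxation of the perimeter in the Wiener space. Our projection is an analogue of the log-concave projection used in statistics, whose convex order property is in \cite{DSS}. The link between the invariance of a convex set under resolvents and the decrease of the energy under projection is classical in Hilbert spaces \cite{Bre}. On the cells we use localization \cite{LS,Kla}, an asymmetry close to the one of \cite{El2,BBJ}, and one step of Eldan's stochastic localization \cite{El1}. The gain which comes from orthogonality to affine functions is in the spirit of \cite{CFM}.\\

\noindent Section \ref{not} fixes the notation and lists the results that we quote. Section \ref{seccell} contains the inequality on convex cells. In Section \ref{secfin} we study the projection in finite dimension, and in Section \ref{secinf} we pass to the Wiener space and prove the main theorems.

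\section{Notation and preliminary results}\label{not}

\noindent We use the setting of \cite{boga,AMMP,CGN}. Thus $X$ is a separable Banach space with a non-degenerate centered Gaussian measure $\gga$, and $H$ is its Cameron--Martin space, with scalar product $[\cdot,\cdot]_H$ and norm $|\cdot|_H$. By \emph{coordinates} we mean continuous linear forms $x_1,x_2,\dots$ associated with an orthonormal basis $h_1,h_2,\dots$ of $H$. They are independent standard Gaussian variables. We set $\Pi_m=(x_1,\dots,x_m)$, and $\bEm$ is the conditional expectation given $\Pi_m$. The standard Gaussian measure on $\R^m$ is $\gga_m$, and we still write $\gga$ for the measure $\gga\otimes\gga_1$ on $X\times\R$. Functions in $\cC^1_b(\R^m)$ are bounded and have a bounded continuous gradient. The space $\FCb(X)$ consists of the $\cC^1_b$ functions of finitely many continuous linear forms.

\noindent Sets are Borel and are identified up to null sets. In particular, a set is called convex if it is equivalent to a convex Borel set. \emph{A limit in measure of convex sets is convex}, since it is equivalent to the lower limit of a subsequence. Convex functions on $X$ are Borel, with values in $\R\cup\{+\infty\}$. If $g\in L^1_\gga(X)$ is convex, then $\bEm g$ is a finite convex function on $\R^m$, being an average of convex functions.

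\noindent We need two facts about convex functions on $\R^m$ \cite{Roc,Dud}. A sequence which is bounded in $L^1_{\rm loc}$ has a locally uniformly convergent subsequence. A sequence which converges to a convex function in the sense of distributions converges locally uniformly, and the gradients converge almost everywhere.\\

\noindent For $t,a,b\in\R$ and $p\in\R^m$ we set
\[
\rho(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}},\qquad \Psi(t)=\int_t^{+\infty}\rho,\qquad \jb p=\sqrt{1+|p|^2},\qquad d(a,b)=\int_a^b(b-t)\rho(t)\,dt.
\]
A direct computation gives
\begin{equation}\label{propd}
d(a,b)=\rho(b)-\rho(a)+b\,(\Psi(a)-\Psi(b)),\qquad \partial_bd=\Psi(a)-\Psi(b),\qquad \partial^2_bd=\rho(b).
\end{equation}
Since $|b-t|\ge2|\Psi(b)-\Psi(t)|$ and $\int_\R|t|\rho(t)\,dt\le1$, we also have
\begin{equation}\label{boundd}
(\Psi(a)-\Psi(b))^2\le d(a,b)\le1+|b|.
\end{equation}

\noindent Our assumptions on the anisotropy $F$, the potential $g$ and the container $C$ are the following.
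\begin{itemize}
\item[(H1)] There is a compact set $\cK\subset H\times[1,+\infty)$, containing $(0,1)$, such that
\[F(h)=\max_{(c,r)\in\cK}\ [c,h]_H+r|h|_H\qquad\forall h\in H.\]
\item[(H2)] The function $g\in L^1_\gga(X)$ is convex. The set $C$ has finite perimeter, and $C=\{g_0\le0\}$ for some convex $g_0\in L^1_\gga(X)$.
\end{itemize}
In (H2) one can take $C=X$, or any closed convex set of finite perimeter, with $g_0$ the distance to $C$. The choice $\cK=\{(0,1)\}$ gives $F=|\cdot|_H$, and other examples are in Remark \ref{remaniso}. With $\Lambda=\max_\cK(|c|_H+r)$ we have $|h|_H\le F(h)\le\Lambda|h|_H$. The anisotropic perimeter is
\[P_F(E)=\int_XF\Big(\frac{dD_\gga\chi_E}{d|D_\gga\chi_E|}\Big)\,d|D_\gga\chi_E|\]
if $\chi_E\in BV_\gga(X)$, and $P_F(E)=+\infty$ otherwise. For $F=|\cdot|_H$ it is $P_\gga$.

\begin{thm}\emph{\cite[Proposition 3.4 and Theorem 4.1]{CGN}}\label{thmCGN}
\begin{itemize}
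\item[(a)] $P_F(E)$ is the least value of $\varliminf_k\int_XF(\nabla_Hu_k)\,d\gga$ among sequences $u_k\in W^{1,1}_\gga(X)$ converging to $\chi_E$ in $L^2_\gga(X)$. The same is true with $u_k\in\FCb(X)$.
\item[(b)] Let $f:\R^m\to\R$ be convex and comparable to $\jb\cdot$, and let $\psi\in L^2_{\gga_m}(\R^m)$ be convex. Then the minimizer of $\phi\mapsto\int_{\R^m}f(D_{\gga_m}\phi)+\frac12\int_{\R^m}(\phi-\psi)^2d\gga_m$ is convex.
\end{itemize}
\end{thm}

\noindent In (b), the first integral equals $\int f(\nabla\phi)\,d\gga_m$ when $\phi$ is locally Lipschitz. By (a), $P_F$ is lower semicontinuous for the convergence in measure. Taking minima and maxima of approximating sequences, we also get
\begin{equation}\label{submod}
P_F(A\cap B)+P_F(A\cup B)\le P_F(A)+P_F(B).
\end{equation}

\noindent We call \emph{conditioned Gaussian of variance $s$} a probability measure on $\R^m$ with density proportional to $e^{-|x-x_*|^2/(2s)}\chi_D(x)$, where $x_*\in\R^m$ and $D$ is open and convex. By \cite{BL}, such a measure satisfies the Poincar\'e inequality $\operatorname{Var}_\mu(\phi)\le s\int|\nabla\phi|^2d\mu$. If $s\le1$ and $\phi$ is $\sigma$-Lipschitz with mean zero, we can apply it to $\phi$ and to $\phi^2$, which yields
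\begin{equation}\label{moments}
\int\phi^2d\mu\le\sigma^2,\qquad\int\phi^4d\mu\le5\sigma^4.
\end{equation}
We use the following special case of the localization theorem.

\begin{thm}\emph{\cite[Theorem 1.2]{Kla}}\label{needle}
Let $\mu$ be a conditioned Gaussian of variance $1$ on $\R^n$, $n\ge2$, and let $\phi$ be a bounded Borel function with $\int\phi\,d\mu=0$. Then $\mu=\int\mu_I\,d\nu(I)$, where $\nu$-almost every $\mu_I$ is a probability measure with $\int\phi\,d\mu_I=0$. Moreover $\mu_I$ is either a Dirac mass, or is carried by an open interval $I$ of a line, on which it has a smooth density $e^{-V}$ with $V''\ge1$.
\end{thm}

\noindent In the second case, the increasing map $T:\R\to I$ which sends $\gga_1$ to $\mu_I$ satisfies $0<T'\le1$, by Caffarelli's contraction theorem \cite{Caf}.

\noindent Finally we recall Ehrhard's symmetrization. For $E\subseteq X\times\R$ and $u:X\to[0,1]$, let
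\[u_E(x)=\gga_1(\{t:(x,t)\in E\}),\qquad\Sigma(u)=\{(x,t):t>\Psi^{-1}(u(x))\}.\]
Notice that $u_{\Sigma(u)}=u$ and $\gga(\Sigma(u)\triangle\Sigma(u'))=\|u-u'\|_{L^1_\gga}$.

\begin{prop}\emph{\cite{Ehr}, \cite[Section 3]{GN}}\label{ehrhard}
For every $m$ and every $E\subseteq X\times\R$,
\[|D_\gga\bEm u_E|(X)\le P_\gga(\Sigma(\bEm u_E))\le P_\gga(E).\]
If $E$ is a convex cylinder with finite dimensional base, then $\Sigma(\bEm u_E)$ is convex.
\end{prop}

\section{An isoperimetric inequality on convex cells}\label{seccell}

In this section we compare the epigraph of a function with a half-space, above a convex set. For $p,q\in\R^m$ and $s>0$ let
\[\cE_s(p,q)=\sqrt{1+s|p|^2}\,\sqrt{1+s|q|^2}-1-s\,p\cdot q\ \ge0.\]

\begin{prop}\label{cell}
Let $\mu$ be a conditioned Gaussian of variance $s$ on $\R^m$, let $w\in\cC^1_b(\R^m)$ and let $p\in\R^m$. Then
\[\int\rho(w)\,\cE_s(p,\nabla w)\,d\mu\ \ge\ \min_{c\in\R}\int d(w,p\cdot x+c)\,d\mu.\]
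\end{prop}

\begin{proof}
The change of variables $x\mapsto\sqrt s\,x$ reduces the statement to $s=1$. Choose $c$ so that $\ell(x)=p\cdot x+c$ satisfies $\int\Psi(\ell)\,d\mu=\int\Psi(w)\,d\mu$. By \eqref{propd}, this $c$ attains the minimum. On $\R^m\times\R$ consider the conditioned Gaussian $\bar\mu=\mu\otimes\gga_1$, the affine function $\lambda(x,t)=\ell(x)-t$ with gradient $n=(p,-1)$, and the sets $E=\{t>w(x)\}$ and $S=\{\lambda<0\}$. Then $\bar\mu(E)=\bar\mu(S)$ and
\[\int(\chi_E-\chi_S)\,\lambda\,d\bar\mu=\int d(w,\ell)\,d\mu.\]
Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. The functions $\phi_k=\beta(k(t-w(x)))$ converge to $\chi_E$ at every point. Moreover
\[e_k:=|n||\nabla\phi_k|+n\cdot\nabla\phi_k=k\beta'(k(t-w))\,\cE_1(p,\nabla w)\ \ge0,\]
so that $\int e_k\,d\bar\mu\to\int\rho(w)\cE_1(p,\nabla w)\,d\mu$.

\noindent We apply Theorem \ref{needle} to $\bar\mu$ and $\chi_E-\chi_S$. By Fatou's lemma it is enough to show that, for almost every $I$,
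\begin{equation}\label{onneedle}
\varliminf_{k\to\infty}\int e_k\,d\mu_I\ge\int(\chi_E-\chi_S)\,\lambda\,d\mu_I.
\end{equation}
We know that $\mu_I(E)=\mu_I(S)$. If this number is $0$ or $1$, the right-hand side vanishes. Otherwise $I$ is an interval which crosses $\partial S$. We parametrize it by the arclength $y$, in the unit direction $\theta$ for which $n\cdot\theta>0$. Then $\lambda=(n\cdot\theta)(y-y_0)$ on $I$. For $\xi\in\R^{m+1}$, splitting $n$ and $\xi$ along $\theta$ and $\theta^\perp$ and using the Cauchy--Schwarz inequality, we find
\[|n||\xi|+n\cdot\xi\ge(n\cdot\theta)\,(|\xi\cdot\theta|+\xi\cdot\theta).\]
Let $T$ be the increasing map sending $\gga_1$ to $\mu_I$, and set $\psi_k=\phi_k\circ T$, $B=T^{-1}(E)$ and $a=T^{-1}(y_0)$. Since $0<T'\le1$,
\[\int e_k\,d\mu_I\ge(n\cdot\theta)\int(|\psi_k'|+\psi_k')\,d\gga_1=(n\cdot\theta)\int(|\psi_k'|+y\,\psi_k)\,d\gga_1.\]
Now $\psi_k\to\chi_B$ and $\gga_1(B)=\gga_1((-\infty,a))$. Lower semicontinuity and the Gaussian isoperimetric inequality on the line give $\varliminf\int|\psi_k'|\,d\gga_1\ge\rho(a)=-\int_{-\infty}^ay\,d\gga_1$. Hence
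\begin{align*}
\varliminf_{k\to\infty}\int e_k\,d\mu_I&\ge(n\cdot\theta)\int(\chi_B-\chi_{(-\infty,a)})\,(y-a)\,d\gga_1\\
&\ge(n\cdot\theta)\int(\chi_B-\chi_{(-\infty,a)})\,(T(y)-T(a))\,d\gga_1.
\end{align*}
In the last step we used that both integrands are nonnegative and that $T$ is $1$-Lipschitz. This is \eqref{onneedle}.
\end{proof}

\noindent There is equality in Proposition \ref{cell} when $\mu=\gga_m$ and $w$ is constant, whatever $p$ is. We now show that the inequality improves, uniformly in the dimension, when the barycenters match as well as the masses.

\begin{prop}\label{cellstrict}
For all $L,\eta>0$ there is $\delta_0(L,\eta)>0$ with the following property. Let $\mu$ be a conditioned Gaussian of variance $1$ on $\R^m$, let $w\in\cC^1_b(\R^m)$, and let $\ell$ be an affine function with gradient $p$, $|p|\le L$. Assume that $\Psi(w)-\Psi(\ell)$ is orthogonal in $L^2(\mu)$ to all affine functions, and that $A:=\int d(w,\ell)\,d\mu\ge\eta$. Then
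\[\int\rho(w)\,\cE_1(p,\nabla w)\,d\mu\ge A+\delta_0(L,\eta).\]
\end{prop}

\begin{proof}
We write $\mu$ as a mixture of conditioned Gaussians of variance $s=1/(1+t)$, where $t\in(0,1]$ is small. This produces a gain of order $t$ and a loss of order $t^{3/2}$. The constants $c_1,c_2,c_3$ below depend only on $L$ and $\eta$.

\smallskip
\noindent{\it Step 1.} We claim that, with $\vartheta=1/(8(1+L^2))$,
\begin{equation}\label{gain}
\cE_1(p,q)\ge(1+\vartheta t)\,\cE_{1/(1+t)}(p,q)\qquad\forall q\in\R^m.
\end{equation}
For $0<s\le1$ let $a=\sqrt{1+s|p|^2}$, $b=\sqrt{1+s|q|^2}$ and $\sigma=s|p||q|=\sqrt{(a^2-1)(b^2-1)}$. Differentiating, we get $s\,\partial_s\cE_s=\cE_s-(a-b)^2/(2ab)$. On the other hand,
\[(a-b)^2=(ab-1-\sigma)(ab-1+\sigma)\le\cE_s\,ab\,\big(1+\sqrt{1-a^{-2}}\big)\le\cE_s\,ab\,\Big(2-\frac1{2a^2}\Big).\]
Hence $s\,\partial_s\cE_s\ge\cE_s/(4a^2)\ge2\vartheta\,\cE_s$. Integrating from $1/(1+t)$ to $1$ gives \eqref{gain}, because $(1+t)^{2\vartheta}\ge1+\vartheta t$.

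\smallskip
\noindent{\it Step 2.} Let $Z$ and $N$ be independent random vectors with laws $\mu$ and $\gga_m$, and let $Y=\sqrt t\,Z+N$. The law $\mu_y$ of $Z$ given $Y=y$ is proportional to $e^{-|y-\sqrt tx|^2/2}\mu(dx)$, so it is a conditioned Gaussian of variance $s=1/(1+t)$. Set
\[\zeta=\Psi(w)-\Psi(\ell),\qquad\omega(y)=\int\zeta\,d\mu_y,\qquad\lambda(y)=\int\ell\,d\mu_y,\qquad\bar\ell=\int\ell\,d\mu.\]
We claim that
\begin{equation}\label{threebounds}
\bE\,\omega(Y)^2\le2t^2,\qquad\bE\,(\lambda(Y)-\bar\ell)^4\le5L^4t^2,\qquad|\bar\ell|\le c_1.
\end{equation}
For the first bound let $\tilde\omega(x)=\bE\,\omega(\sqrt t\,x+N)$. Then $\partial_{ij}\tilde\omega(x)=t\,\bE[\omega(\sqrt t\,x+N)(N_iN_j-\delta_{ij})]$, and Bessel's inequality gives
\[\sum_{i,j}(\partial_{ij}\tilde\omega(x))^2\le2t^2\,\bE\,\omega(\sqrt t\,x+N)^2.\]
Applying the Poincar\'e inequality twice, we find an affine function $\ell'$ with $\int(\tilde\omega-\ell')^2d\mu\le2t^2\,\bE\,\omega(Y)^2$. Since $|\zeta|\le1$ and $\zeta$ is orthogonal to $\ell'$,
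\[\bE\,\omega(Y)^2=\bE[\zeta(Z)\omega(Y)]=\int\zeta\,(\tilde\omega-\ell')\,d\mu\le\sqrt2\,t\,\big(\bE\,\omega(Y)^2\big)^{1/2}.\]
For the second bound, $\nabla\lambda(y)=\sqrt t\,\operatorname{Cov}(\mu_y)\,p$ has norm at most $\sqrt t\,sL$. Thus $\lambda(Y)$ is a $\sqrt tL$-Lipschitz function of $(Z,N)$, with mean $\bar\ell$, and we apply \eqref{moments} to $\mu\otimes\gga_m$.

\noindent For the third bound, \eqref{propd} and $\int\zeta\ell\,d\mu=0$ give
\begin{equation}\label{Aidentity}
\int d(w,\ell)\,d\mu=\int(\rho(\ell)-\rho(w))\,d\mu.
\end{equation}
By Chebyshev's inequality, $\eta\le\int\rho(\ell)\,d\mu\le\rho(\bar\ell/2)+4L^2/\bar\ell^{\,2}$, which bounds $|\bar\ell|$.

\smallskip
\noindent{\it Step 3.} The function $G_y(c)=\int d(w,\ell+c)\,d\mu_y$ is convex and nonnegative, with $\bE\,G_Y(0)=A$ and $G_y'(0)=\omega(y)$. By Jensen's inequality,
\[G_y''(c)=\int\rho(\ell+c)\,d\mu_y\ge\frac1{\sqrt{2\pi}}\exp\Big(-\frac{(\lambda(y)+c)^2+L^2}2\Big).\]
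So there is $\kappa=\kappa(L,\eta)>0$ such that $G_y''\ge\kappa$ on $[-1,1]$ whenever $|\lambda(y)-\bar\ell|\le1$. Let $\Omega$ be the event that $|\lambda(Y)-\bar\ell|\le1$ and $|\omega(Y)|\le\kappa$. By \eqref{threebounds}, $\bP(\Omega^c)\le c_2t^2$.

\noindent On $\Omega$ the minimum of $G_Y$ is attained in $[-1,1]$, and $G_Y(0)-\min G_Y\le\omega(Y)^2/(2\kappa)$. On $\Omega^c$ we use that $G_Y(0)-\min G_Y\le\int(1+|\ell|)\,d\mu_Y$, by \eqref{boundd}. H\"older's inequality, \eqref{moments} and \eqref{threebounds} then give
\[A-\bE\min G_Y\le\frac{t^2}\kappa+\bP(\Omega^c)^{3/4}\,\big\|1+|\ell|\big\|_{L^4(\mu)}\le c_3t^{3/2}.\]
We now use \eqref{gain}, and Proposition \ref{cell} for each $\mu_y$:
\[\int\rho(w)\,\cE_1(p,\nabla w)\,d\mu\ge(1+\vartheta t)\,\bE\min G_Y\ge A+\vartheta\eta\,t-2c_3t^{3/2}.\]
It remains to choose $t$ small in terms of $L$ and $\eta$.
\end{proof}

\section{The finite dimensional case}\label{secfin}

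Throughout this section $w\in\cC^1_b(\R^m)$ is fixed and integrals are taken over $\R^m$. For $\varphi\in L^1_{\gga_m}(\R^m)$ we set
\[\cD(\varphi)=\int d(w,\varphi)\,d\gga_m.\]
We begin by constructing the projection of $w$ and its polyhedral approximations.

\begin{prop}\label{proj}
The functional $\cD$ has a unique minimizer $w^*$ among the convex functions of $L^1_{\gga_m}(\R^m)$. The function $\zeta=\Psi(w)-\Psi(w^*)$ satisfies
\begin{equation}\label{convorder}
\int\zeta\,w^*d\gga_m=0\qquad\text{and}\qquad\int\zeta\,\varphi\,d\gga_m\ge0\quad\text{for every convex }\varphi\in L^1_{\gga_m}(\R^m).
\end{equation}
Moreover, for every $N$, $\cD$ has a minimizer $\varphi_N$ among the maxima of at most $N$ affine functions, and $\varphi_N\to w^*$ locally uniformly. Up to a null set, $\R^m$ is the disjoint union of finitely many open convex cells $D_i$, on each of which $\varphi_N$ is equal to an affine function $\ell_i$, and
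\begin{equation}\label{balance}
\int_{D_i}(\Psi(w)-\Psi(\ell_i))\,\ell\,d\gga_m=0\qquad\text{for every affine function }\ell.
\end{equation}
\end{prop}

\begin{proof}
Since $w$ is bounded, \eqref{propd} shows that $d(w,b)\ge\eps|b|-1/\eps$ for some $\eps>0$. A sequence of convex functions on which $\cD$ is bounded is therefore bounded in $L^1_{\gga_m}$, and has a locally uniformly convergent subsequence. Existence of $w^*$ follows from Fatou's lemma, and uniqueness from the strict convexity of $d(w,\cdot)$. As $|\partial_bd|\le1$, we can differentiate $\cD((1+t)w^*)$ at $t=0$ and $\cD(w^*+t\varphi)$ at $t=0^+$. This gives \eqref{convorder}.

\noindent The class of maxima of at most $N$ affine functions is closed under locally uniform convergence. Indeed, a sequence of affine functions which is bounded above on every ball has a subsequence which converges, locally uniformly, either to an affine function or to $-\infty$. Hence $\varphi_N$ exists. The function $w^*$ is the increasing limit, and thus the $L^1_{\gga_m}$ limit, of finite maxima of affine functions. It follows that $\cD(\varphi_N)\to\cD(w^*)$, and $\varphi_N\to w^*$ by compactness and uniqueness.

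\noindent Write $\varphi_N=\max_i\ell_i$ with as few affine functions as possible, and let $D_i$ be the set where $\ell_i>\ell_j$ for all $j\ne i$. If we replace $\ell_i$ by $\ell_i+t\ell$, the derivative of the maximum at $t=0$ is $\ell\chi_{D_i}$ almost everywhere, and the difference quotients are bounded by $|\ell|$. This gives \eqref{balance}.
\end{proof}

\noindent Taking $\varphi=\pm1$ in \eqref{convorder}, we see that the epigraphs of $w$ and $w^*$ have the same measure. Notice also that $\nabla\zeta\in L^1_{\gga_m}$. Indeed $\Psi(w^*)$ is locally Lipschitz and quasi-concave, with values in $[0,1]$, so that its variation along any line is at most $2$.

\begin{prop}\label{firstorder}
Let $f\in\cC^1(\R^m)$ be convex and comparable to $\jb\cdot$. Then
\[\int\nabla f(\nabla w^*)\cdot\nabla\zeta\,d\gga_m\le0.\]
\end{prop}

\begin{proof}
Choose finite maxima of affine functions $\psi_k$ with $\|\psi_k-w^*\|_{L^1_{\gga_m}}\le k^{-2}$. Let $\phi_k$ minimize $\frac1k\int f(D_{\gga_m}\phi)+\frac12\int(\phi-\psi_k)^2d\gga_m$. By Theorem \ref{thmCGN}(b), $\phi_k$ is convex. Since $\nabla f$ is bounded, for every bounded and locally Lipschitz $\xi$ with $\nabla\xi\in L^1_{\gga_m}$ we have
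\[\frac1k\int\nabla f(\nabla\phi_k)\cdot\nabla\xi\,d\gga_m=\int(\psi_k-\phi_k)\,\xi\,d\gga_m.\]
Taking $\xi$ smooth with compact support, we see that $\phi_k\to w^*$ in the sense of distributions. Therefore $\nabla\phi_k\to\nabla w^*$ almost everywhere. Taking $\xi=\zeta$ and using both parts of \eqref{convorder}, we get
\[\int\nabla f(\nabla\phi_k)\cdot\nabla\zeta\,d\gga_m\le k\int(\psi_k-w^*)\,\zeta\,d\gga_m\le\frac1k.\]
We conclude by dominated convergence.
\end{proof}

\noindent We now consider integrands of the form
\begin{equation}\label{deff}
f(p)=\max_{(c,r)\in\cK}\ r\jb p-c\cdot p,\qquad\cK\subset\R^m\times[1,+\infty)\text{ compact},\quad(0,1)\in\cK,
\end{equation}
and we set
\[\cA_f(w)=\int\rho(w)f(\nabla w)\,d\gga_m.\]
For $f=\jb\cdot$ this is the Gaussian perimeter of the epigraph of $w$, that is, Bobkov's functional of $\Psi(w)$. Observe that $w^*$ does not depend on $f$.

\begin{thm}\label{convfin}
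For every $f$ as in \eqref{deff} we have $\cA_f(w^*)\le\cA_f(w)$. Moreover, for all $M,\eta>0$ there is $\delta(M,\eta)>0$, independent of $m$, $f$ and $w$, such that
\[\cA_f(w)<M\quad\text{and}\quad\cD(w^*)\ge\eta\qquad\Longrightarrow\qquad\cA_f(w^*)\le\cA_f(w)-\delta(M,\eta).\]
\end{thm}

\begin{proof}
\noindent{\it Step 1.} The convex hull of $\cK$ is a Hausdorff limit of strictly convex bodies which contain it. The corresponding integrands are larger than $f$, and their ratios to $f$ tend uniformly to $1$. It is thus enough to treat the case where $\cK$ is a strictly convex body of $\R^m\times[\frac12,+\infty)$ containing $(0,1)$.

\noindent The maximum in \eqref{deff} is then attained at a single point $(c(p),r(p))$, which depends continuously on $p$. The function $\alpha(p)=r(p)/\jb p$ is continuous and bounded, with $\alpha(p)\ge1/(2\jb p)$. The function $f$ is convex and $\cC^1$, with $\nabla f(p)=\alpha(p)p-c(p)$. For all $p$ and $q$,
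\[f(q)\ge r(p)\jb q-c(p)\cdot q=\alpha(p)\big(\cE_1(p,q)+1\big)+\nabla f(p)\cdot q,\]
with equality when $q=p$. We take $p=\nabla w^*$, and use the inequality with $q=\nabla w$ and the equality with $q=\nabla w^*$. Since $\nabla\zeta=\rho(w^*)\nabla w^*-\rho(w)\nabla w$, we obtain
\begin{equation}\label{split}
\cA_f(w)-\cA_f(w^*)\ge\Delta(w^*)-\int\nabla f(\nabla w^*)\cdot\nabla\zeta\,d\gga_m\ge\Delta(w^*),
\end{equation}
where the last inequality is Proposition \ref{firstorder}, and
\[\Delta(\varphi):=\int\alpha(\nabla\varphi)\Big(\rho(w)\,\cE_1(\nabla\varphi,\nabla w)+\rho(w)-\rho(\varphi)\Big)\,d\gga_m.\]

\smallskip
\noindent{\it Step 2.} Since $\cE_1(p,q)\le2\jb p\jb q$, the integrand of $\Delta(\varphi)$ is bounded independently of $\varphi$. As $\varphi_N\to w^*$ and $\nabla\varphi_N\to\nabla w^*$ almost everywhere, $\Delta(\varphi_N)\to\Delta(w^*)$.

\noindent Fix $N$. Let $\mu_i$ be the measure $\gga_m$ conditioned on the cell $D_i$, let $p_i=\nabla\ell_i$ and let $A_i=\int d(w,\ell_i)\,d\mu_i$. By \eqref{balance} and \eqref{propd} we have, as in \eqref{Aidentity},
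\begin{equation}\label{Ai}
A_i=\int(\rho(\ell_i)-\rho(w))\,d\mu_i\le\int\rho(\ell_i)\,d\mu_i\le1.
\end{equation}
Therefore
\begin{equation}\label{sumcells}
\Delta(\varphi_N)=\sum_i\alpha(p_i)\,\gga_m(D_i)\left(\int\rho(w)\,\cE_1(p_i,\nabla w)\,d\mu_i-A_i\right).
\end{equation}
By \eqref{balance} again, the convex function $c\mapsto\int d(w,\ell_i+c)\,d\mu_i$ is minimal at $c=0$. Proposition \ref{cell} then shows that every term of \eqref{sumcells} is nonnegative. Hence $\Delta(w^*)\ge0$, and $\cA_f(w^*)\le\cA_f(w)$ by \eqref{split}.

\smallskip
\noindent{\it Step 3.} Assume now that $\cA_f(w)<M$ and $\cD(w^*)\ge\eta$, and let $L=4M/\eta$. Let $U_N$ be the union of the cells for which $|p_i|\le L$ and $A_i\ge\eta/4$. By \eqref{Ai},
\[\eta\le\cD(\varphi_N)=\sum_i\gga_m(D_i)A_i\le\gga_m(U_N)+\frac\eta4+\int_{\{|\nabla\varphi_N|>L\}}\rho(\varphi_N)\,d\gga_m.\]
Since $f(p)\ge|p|$, Step 2 shows that the upper limit of the last integral is at most
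\[\int_{\{|\nabla w^*|\ge L\}}\rho(w^*)\,d\gga_m\le\frac{\cA_f(w^*)}L\le\frac\eta4.\]
Thus $\varliminf\gga_m(U_N)\ge\eta/2$. By \eqref{balance}, Proposition \ref{cellstrict} applies to each cell of $U_N$. Letting $N\to\infty$ in \eqref{sumcells}, we find
\[\Delta(w^*)\ge\frac{\eta\,\delta_0(L,\eta/4)}{4\sqrt{1+L^2}}=:\delta(M,\eta),\]
and we conclude by \eqref{split}.
\end{proof}

\section{The infinite dimensional case}\label{secinf}

We now transfer Theorem \ref{convfin} to the Wiener space. Up to Theorem \ref{thmiso} included, $X$ may also be finite dimensional. Let $F$ satisfy (H1). Given coordinates $x_1,\dots,x_m$, we identify $\R^m$ with the span of $h_1,\dots,h_m$, and functions on $\R^m$ with functions on $X$. The integrand
\[f(p)=\max_{(c,r)\in\cK}\ r\jb p-[c,p]_H\qquad(p\in\R^m)\]
is of the form \eqref{deff}, and we write $\cA_F$ for the corresponding functional $\cA_f$.

\begin{prop}\label{approx}
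Let $E\subseteq X$ have finite perimeter. There are finite convex functions $w_k^*$, each depending on finitely many continuous linear forms, such that
\begin{equation}\label{approxg}
\varlimsup_{k\to\infty}\int_Xg\,\Psi(w_k^*)\,d\gga\le\int_Eg\,d\gga\qquad\text{for every convex }g\in L^1_\gga(X),
\end{equation}
and
\begin{equation}\label{approxP}
\varlimsup_{k\to\infty}\cA_F(w_k^*)\le P_F(E).
\end{equation}
If $E$ is not convex, the inequality \eqref{approxP} is strict.
\end{prop}

\begin{proof}
By Theorem \ref{thmCGN}(a) there are $u_k\in\FCb(X)$ converging to $\chi_E$ in $L^2_\gga(X)$, with $\varlimsup\int_XF(\nabla_Hu_k)\,d\gga\le P_F(E)$. Composition with a smooth, nondecreasing, $1$-Lipschitz function does not increase this integral. We can thus assume that each $u_k$ takes its values in a compact subset of $(0,1)$. In suitable coordinates, which may depend on $k$, we then have $u_k=\Psi(w_k)$ with $w_k\in\cC^1_b(\R^{m_k})$. Let $w_k^*$ be given by Proposition \ref{proj}.

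\noindent Applying \eqref{convorder} to $\bE_{m_k}g$, we get $\int_Xg\Psi(w_k^*)\,d\gga\le\int_Xgu_k\,d\gga$, and \eqref{approxg} follows. Since $\jb p\le|p|+1$,
\[\cA_F(w_k)\le\int_XF(\nabla_Hu_k)\,d\gga+\Lambda\int_X\rho(\Psi^{-1}(u_k))\,d\gga.\]
The last integral tends to zero, because $\rho\circ\Psi^{-1}$ is continuous on $[0,1]$ and vanishes at $0$ and $1$. Hence $\varlimsup\cA_F(w_k)\le P_F(E)$, and \eqref{approxP} follows from Theorem \ref{convfin}.

\noindent By the second part of that theorem, \eqref{approxP} is strict unless $\int_Xd(w_k,w_k^*)\,d\gga\to0$ along a subsequence. In that case \eqref{boundd} shows that $\Psi(w_k^*)\to\chi_E$ in $L^2_\gga(X)$ along this subsequence. The convex sets $\{w_k^*\le0\}$ then converge to $E$ in measure, and $E$ is convex.
\end{proof}

\begin{lem}\label{compact}
Let $E_k\subseteq X\times\R$ have bounded perimeters, and assume that $u_{E_k}\to u$ weakly-$*$ in $L^\infty_\gga(X)$. Then $P_\gga(\Sigma(u))\le\varliminf P_\gga(E_k)$. If the $E_k$ are convex cylinders with finite dimensional bases, then $\Sigma(u)$ is convex.
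\end{lem}

\begin{proof}
Fix coordinates and an integer $m$. By Proposition \ref{ehrhard}, the functions $\bEm u_{E_k}$ are bounded in $BV_{\gga_m}(\R^m)$. As they take values in $[0,1]$, they converge to $\bEm u$ in $L^1_{\gga_m}(\R^m)$. Thus $\Sigma(\bEm u_{E_k})\to\Sigma(\bEm u)$ in measure as $k\to\infty$. In turn, $\Sigma(\bEm u)\to\Sigma(u)$ in measure as $m\to\dim X$. Both claims now follow from Proposition \ref{ehrhard}.
\end{proof}

\begin{thm}\label{thmiso}
For every set $E\subseteq X$ of finite perimeter there is a convex set $K\subseteq X\times\R$ such that $\gga(K)=\gga(E)$,
\[\int_Kg(x)\,d\gga(x,t)\le\int_Eg\,d\gga\qquad\text{for every convex }g\in L^1_\gga(X),\]
and $P_\gga(K)\le P_\gga(E)$. If $E$ is not convex, then $P_\gga(K)<P_\gga(E)$.
\end{thm}

\begin{proof}
Apply Proposition \ref{approx} with $F=|\cdot|_H$. The epigraph $E_k$ of $w_k^*$ is a convex cylinder, with $P_\gga(E_k)=\cA_F(w_k^*)$ and $u_{E_k}=\Psi(w_k^*)$. Let $u$ be the weak-$*$ limit of a subsequence of $u_{E_k}$, and let $K=\Sigma(u)$. The claims follow from Lemma \ref{compact}, \eqref{approxP} and \eqref{approxg}. The equality of the measures is the case $g=\pm1$.
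\end{proof}

\noindent From now on $X$ is infinite dimensional, (H1) and (H2) hold, and
\[J(E)=P_F(E)+\int_Eg\,d\gga.\]
We will use that, for a Borel function $\varphi$ of $x_1,\dots,x_m$,
\begin{equation}\label{remote}
\chi_{\{x_j>\varphi\}}\to\Psi(\varphi)\quad\text{weakly-$*$ in }L^\infty_\gga(X)\text{ as }j\to\infty.
\end{equation}
This is checked by testing against functions of finitely many coordinates, which are dense in $L^1_\gga(X)$. The next lemma allows small changes of the volume.

\begin{lem}\label{volume}
Let $0<v<\gga(C)$ and $\eta>0$. There is $\sigma>0$ with the following property. If $E\subseteq C$ has finite perimeter and both $\gga(E)$ and $v'$ lie in $[v-\sigma,v+\sigma]$, then there is $E'\subseteq C$ with $\gga(E')=v'$ and $J(E')\le J(E)+\eta$. If $E$ is convex and $v'\le\gga(E)$, then $E'$ can be chosen convex.
\end{lem}

\begin{proof}
Choose $t_0>0$ so large that $\Lambda\rho(t_0)\le\eta/3$ and that every set $B$ with $\gga(B)\le\Psi(t_0)$ satisfies
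\[\int_B|g|\,d\gga\le\frac\eta3\qquad\text{and}\qquad P_F(C\cup B)\ge P_F(C)-\frac\eta3.\]
The last condition can be met by lower semicontinuity. Let $S=\{x_j>t\}$ with $t\ge t_0$. Both $P_F(S)$ and $P_F(X\setminus S)$ are at most $\eta/3$. By \eqref{submod}, $P_F(E\setminus S)\le P_F(E)+\eta/3$ and
\[P_F((E\cup S)\cap C)\le P_F(E\cup S)+P_F(C)-P_F(C\cup S)\le P_F(E)+\frac{2\eta}3.\]
So $J\le J(E)+\eta$ on both $E\setminus S$ and $(E\cup S)\cap C$.

\noindent Let $\sigma=\frac18\Psi(t_0)\min(v,\gga(C)-v)$. By \eqref{remote}, for $t=t_0$ and $j$ large, the sets $E\cap S$ and $(C\setminus E)\cap S$ have measure larger than $2\sigma$. These measures decrease continuously to zero as $t\to+\infty$. If $v'\ne\gga(E)$, a suitable $t$ thus gives the volume $v'$, with $E'=E\setminus S$ when $v'<\gga(E)$ and $E'=(E\cup S)\cap C$ when $v'>\gga(E)$.
\end{proof}

\noindent We can now prove the main result.

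\begin{thm}\label{main}
Let $X$ be infinite dimensional, assume (H1) and (H2), and let $0<v<\gga(C)$. Then every solution of
\begin{equation}\label{probF}
\min\left\{P_F(E)+\int_Eg\,d\gga\;:\;E\subseteq C,\ \gga(E)=v\right\}
\end{equation}
is convex. Moreover, whether or not it is attained, the infimum in \eqref{probF} is equal to the infimum among convex sets.
\end{thm}

\begin{proof}
The infimum is finite, as one sees by intersecting $C$ with a half-space.

\smallskip
\noindent{\it Step 1.} Let $E\subseteq C$ have finite perimeter. We claim that there are convex sets $K_k\subseteq C$ such that
\begin{equation}\label{claim}
\gga(K_k)\to\gga(E),\qquad\varlimsup_{k\to\infty}J(K_k)\le J(E),
\end{equation}
with strict inequality if $E$ is not convex.

\noindent Let $w_k^*$ be given by Proposition \ref{approx}. For fixed $k$ and for $j>m_k$, consider the convex set $B_j=\{x_j>w_k^*\}\subseteq X$. It is a cylinder over a locally Lipschitz epigraph, so that
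\[P_F(B_j)=\int_{\R^{m_k}}\rho(w_k^*)\,F(h_j-\nabla w_k^*)\,d\gga_{m_k}\le\cA_F(w_k^*)+\max_{(c,r)\in\cK}|[c,h_j]_H|.\]
The last term tends to zero as $j\to\infty$, because $\cK$ is compact. Moreover $\gga(B_j)=\int_X\Psi(w_k^*)\,d\gga$. We apply \eqref{approxg} to $\pm1$, $g$ and $g_0^+=\max(g_0,0)$. By \eqref{remote}, we can then choose $j=j(k)$ so that the sets $\tilde K_k=B_{j(k)}$ satisfy $P_F(\tilde K_k)\le\cA_F(w_k^*)+1/k$ and
\[\gga(\tilde K_k)\to\gga(E),\qquad\varlimsup_{k\to\infty}\int_{\tilde K_k}g\,d\gga\le\int_Eg\,d\gga,\qquad\int_{\tilde K_k}g_0^+\,d\gga\to0.\]
Since $g_0^+>0$ outside $C$, the last property implies that $\gga(\tilde K_k\setminus C)\to0$. Let $K_k=\tilde K_k\cap C$. By \eqref{submod},
\[P_F(K_k)\le P_F(\tilde K_k)+P_F(C)-P_F(\tilde K_k\cup C),\]
and $\varliminf P_F(\tilde K_k\cup C)\ge P_F(C)$ by lower semicontinuity. The claim now follows from \eqref{approxP} and its strict form.

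\smallskip
\noindent{\it Step 2.} Let $E$ solve \eqref{probF}, and suppose that it is not convex. By Step 1 there is $\eta>0$ such that $J(K_k)\le J(E)-2\eta$ for large $k$, while $\gga(K_k)\to v$. Lemma \ref{volume}, applied to $K_k$, gives a set $E'\subseteq C$ of measure $v$ with $J(E')\le J(E)-\eta$. This is a contradiction.

\smallskip
\noindent{\it Step 3.} Let $E$ be any competitor of finite perimeter, let $\eta>0$, and let $\sigma$ be given by Lemma \ref{volume}. We first replace $E$ by a subset of $C$ of measure $v+\sigma/2$. By \eqref{claim}, we replace the latter by a convex subset of $C$ of measure in $(v,v+\sigma)$. By Lemma \ref{volume} again, we finally obtain a convex subset of $C$ of measure $v$. Each of the three operations increases $J$ by at most $\eta$, which proves the last assertion.
\end{proof}

\begin{remarque}\label{remlip}\rm
Let $g$ be convex with $|\nabla_Hg|_H\le1$, and let $T_t$ be the Ornstein--Uhlenbeck semigroup. The field $z=\int_0^\infty e^{-t}T_t\nabla_Hg\,dt$ satisfies $|z|_H\le1$ and $-\dive_\gga z=g-\int_Xg\,d\gga$. The function $u$ of Theorem \ref{CGNintro} is therefore constant, and $\overline v=1$. For such potentials every volume in $(0,1)$ is below the threshold. The uniqueness part of Theorem \ref{CGNintro} does not extend to this range: for $g=0$, all half-spaces of measure $v$ are solutions.
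\end{remarque}

\begin{remarque}\label{remaniso}\rm
Hypothesis (H1) holds for $F=|\cdot|_H+F_0$, where $F_0$ is the support function of any compact subset of $H$ containing the origin. One can take $F_0(h)=\|h\|_X$, or any crystalline norm of finitely many coordinates. Up to a constant factor, it also holds for $F(h)=(|h|_H^2+|Ah|_H^2)^{1/2}$, where $A$ is a compact operator on $H$.
\end{remarque}

\noindent In infinite dimension, sets of bounded perimeter are not compact in measure, and Theorem \ref{main} makes no claim of existence. We end with a situation in which solutions exist for all volumes. It includes every problem in an infinite dimensional space whose data depend on finitely many coordinates.

\begin{cor}\label{corexist}
Let $X=X'\times\R$, where $X'$ is a Wiener space of finite or infinite dimension. Let $g$ and $C$ satisfy (H2), with $g$ and $g_0$ independent of the last variable. Then for every $0<v<\gga(C)$ problem \eqref{princprob} has a solution, and all its solutions are convex.
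\end{cor}

\begin{proof}
Let $E_k$ be a minimizing sequence such that $u_{E_k}$ converges weakly-$*$ to some $u$. The measure, the potential energy and the constraint $E\subseteq C$ depend only on $u_E$, and they pass to the limit. By Lemma \ref{compact}, $\Sigma(u)$ is a solution.

\noindent If $X'$ is infinite dimensional, Theorem \ref{main} shows that all solutions are convex. Otherwise $X'=\R^m$. Let $E$ be a solution and let $X''$ be an infinite dimensional Wiener space. If $B$ is a competitor for the same problem in $(\R^m\times X'')\times\R$, then $\Sigma(\bEm u_B)$ is a competitor which does not depend on the variable in $X''$. By Proposition \ref{ehrhard}, its energy is at most that of $B$. Hence $E\times X''$ is a solution in the larger space. It is convex by Theorem \ref{main}, and so is $E$ by Fubini's theorem.
\end{proof}

\end{document}
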